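\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Het}{\mathrm{H}_{\textup{\'et}}}
\newcommand{\Hcris}{\mathrm{H}_{\mathrm{cris}}}
\newcommand{\Hdr}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\Fabs}{F_{\mathrm{abs}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hasse--Witt invariants and parity]{A parity argument for the Hasse--Witt invariants of irreducible symplectic varieties}
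\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Y$ be a smooth projective variety of dimension $d$ over a finite field. The images of the iterates of Frobenius on $\HH^d(Y,\cO_Y)$ eventually stabilize, and the dimension they reach is the \emph{Hasse--Witt invariant} of $Y$. We ask how often it is nonzero when $Y$ runs through the reductions of a variety defined over a number field.

Druel \cite[Th\'eor\`eme 1.1]{Dr} treated the irreducible symplectic varieties whose geometric Picard number is at least $2$ or whose second Betti number is even. This note gives a short proof of his theorem. Neither assumption is needed.

\begin{theo}\label{theo:main}
Let $X$ be a projective irreducible symplectic variety over a number field $K$, and let $\cX$ be an integral model of $X$. There is a set $\Sigma$ of finite places of $K$, of positive density, such that for every $v\in\Sigma$ the fibre $\cX_v$ is smooth and projective and has nonzero Hasse--Witt invariant. After a suitable finite extension of $K$, one can take $\Sigma$ of density $1$.
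\end{theo}

The earlier proofs of such statements begin with an argument of Katz and Ogus \cite[Proposition 2.7]{Og}, and so does ours. At a suitable place with residue field $\bF_p$, it leaves only one bad case: all the eigenvalues of Frobenius on $\HH^2$ might equal $p$. This case has been handled in three ways.
\begin{itemize}
\item Ogus \cite{Og}, for abelian surfaces, and Joshi and Rajan \cite[\S6]{JR}, \cite[\S3]{Jo}, for $K3$ surfaces, use the semisimplicity of the crystalline Frobenius. For $K3$ surfaces this rests on the Kuga--Satake construction.
\item Bogomolov and Zarhin \cite{BZ}, for $K3$ surfaces, and Druel \cite{Dr} use the semisimplicity of the $\ell$-adic Frobenius, the Tate conjecture for divisors over number fields, and Serre's Chebotarev theorem for $\ell$-adic Lie groups.
\item An argument of Bhatt, published by Srinivas and Takagi \cite[Lemma 3.2(2)]{ST}, uses $p$-adic Hodge theory in place of semisimplicity. It applies to $\HH^2(X,\cO_X)$ whenever this space is nonzero. Followed by a cup product, it already gives positive density without Druel's two assumptions, and it is the most direct earlier route that we know.
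\end{itemize}

We use none of these tools, because linear algebra excludes the bad case. Let $F$ be the crystalline Frobenius on $\HH^2$. It has rank one modulo $p$. If all its eigenvalues were $p$, then $p^2(p+F)^{-1}$ would be integral and would define, modulo $p$, an alternating form of rank one. No such form exists. The only deep arithmetic results that remain are those behind the first step, namely Deligne's theorem on the Weil conjectures and its crystalline corollary by Katz and Messing. Newton polygons, Mazur's theorem and the de Rham--Witt complex are not needed either.

The parity obstruction itself is known. Artin \cite[(6.8)]{Ar} observed that a $K3$ surface cannot have $22$ independent divisor classes defined over $\bF_p$. Elsenhans and Jahnel \cite[Theorem 1.9]{EJ} proved a general parity constraint on Frobenius in middle degree, and Lemma \ref{lemm:parity} below is a special case of their Corollary 2.7. Our contribution is a direct proof of that case in a few lines, and the observation that it completes the Katz--Ogus argument.

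As in the method of Ogus and of Joshi and Rajan, we work at one place at a time, so the set $\Sigma$ is explicit.

\begin{theo}\label{theo:explicit}
Let $X$ and $\cX$ be as in Theorem \ref{theo:main}. Put $b=b_2(X)$ and choose a prime $\ell>2b$. Let $\Lambda$ be the quotient of $\Het^2(X\otimes\bar K,\bZ_\ell)(1)$ by its torsion, and let $L$ be the fixed field of the kernel of $\Gal(\bar K/K)\to\GL(\Lambda/\ell\Lambda)$. For all but finitely many places $v$ of $K$ that have degree one and split completely in $L$, the fibre $\cX_v$ is smooth and projective and has Hasse--Witt invariant $1$.
\end{theo}

\section{Notation and background}

\subsection{}\label{ss:density}
Throughout, $K$ is a number field with ring of integers $\cO_K$ and algebraic closure $\bar K\subset\bC$. An \emph{integral model} of a $K$-variety $X$ is an $\cO_K$-scheme of finite type with generic fibre $X$. If $X$ is smooth and projective, any model becomes smooth and projective over $\cO_K[1/N]$ for some $N\ge1$.

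\begin{defi}
A smooth, projective, geometrically integral $K$-variety $X$ of dimension $d=2m\ge2$ is \emph{irreducible symplectic} if $\HH^1(X,\cO_X)=0$ and $\HH^0(X,\Omega^2_X)$ is spanned by an everywhere nondegenerate form $\Omega$.
\end{defi}

A finite place has \emph{degree one} if its residue field is a prime field. By the prime ideal theorem, these places have density $1$ in every number field. Let $L/K$ be a finite Galois extension. The places of degree one of $K$ that split completely in $L$ have density $1/[L:K]$. Indeed, each lies below exactly $[L:K]$ places of degree one of $L$, and this accounts for all but finitely many of the latter.

\subsection{Cohomology theories}\label{ss:coh}
Let $\cY$ be a smooth projective $\bZ_p$-scheme with special fibre $Y$, and let $\Fabs$ be the absolute Frobenius of $Y$. Since $Y$ is defined over the prime field, $\Fabs$ induces a $\bZ_p$-\emph{linear} ring endomorphism $F$ of $\Hcris^\bullet(Y/\bZ_p)$. We use three standard facts.

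\begin{enumerate}
\item[(A)] \emph{Comparison with de Rham cohomology} (\cite[\S7]{BO1}; see \cite[\S3]{BO2} for Chern classes). There is an isomorphism of graded algebras $\Hcris^\bullet(Y/\bZ_p)\simeq\Hdr^\bullet(\cY/\bZ_p)$, compatible with first Chern classes. If this algebra is torsion free, its reduction modulo $p$ is $\Hdr^\bullet(Y/\bF_p)$, and $F$ reduces to $\Fabs^*$. The class $\eta$ of a line bundle satisfies $F\eta=p\eta$, because $\Fabs^*$ raises line bundles to the $p$-th power.

\item[(B)] \emph{The Cartier isomorphism} (\cite[Theorem 7.2]{Ka}). There are isomorphisms of sheaves of $\bF_p$-vector spaces $\Omega^i_Y\simeq\cH^i(\Omega^\bullet_Y)$, given for $i=0$ by $s\mapsto s^p$.

\item[(C)] \emph{The Weil conjectures} (\cite[Th\'eor\`eme 1.6]{De}, \cite[Theorem 1]{KM}). The characteristic polynomial of $F$ on $\Hcris^2(Y/\bZ_p)\otimes\bQ_p$ lies in $\bZ[T]$, and its complex roots have absolute value $p$. For $\ell\ne p$, it equals the characteristic polynomial of the geometric Frobenius on $\Het^2(Y\otimes\bar\bF_p,\bQ_\ell)$.
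\end{enumerate}

\section{A preliminary lemma}

\begin{lemm}\label{lemm:parity}
Let $p$ be an odd prime, and let $M$ be a free $\bZ_p$-module of rank $b$ with a perfect symmetric bilinear form $\langle\ ,\ \rangle$. Let $F$ be an endomorphism of $M$ that has rank one modulo $p$ and satisfies $\langle Fx,Fx\rangle=p^2\langle x,x\rangle$ for all $x\in M$. Then the characteristic polynomial of $F$ is not $(T-p)^b$.
\end{lemm}

\begin{proof}
Suppose that it is, and put $A=p+F$. Then $\det A=(2p)^b$, so the valuations of the $b$ elementary divisors of $A$ add up to $b$. Exactly one of these valuations is zero, since $A$ has rank one modulo $p$. The elementary divisors are therefore $1,p,\dots,p,p^2$. It follows that $B=p^2A^{-1}$ preserves $M$ and has rank one modulo $p$.

For $x\in M\otimes\bQ_p$ we have
\[
\langle Ax,Ax\rangle=2p^2\langle x,x\rangle+2p\langle x,Fx\rangle=2p\langle x,Ax\rangle .
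\]
Taking $x=A^{-1}y$ and multiplying by $p$ gives
\[
p\langle y,y\rangle=2\langle By,y\rangle\qquad(y\in M).
\]
Thus the bilinear form $(y,z)\mapsto\langle By,z\rangle$ on $M/pM$ is alternating, and so has even rank. But $\langle\ ,\ \rangle$ is perfect, so this rank is the rank of $B$ modulo $p$, which is one. This is a contradiction.
\end{proof}

\section{Over a finite field}

\begin{prop}\label{prop:local}
Let $p$ be an odd prime, and let $\cY$ be a smooth projective $\bZ_p$-scheme of relative dimension $d\ge2$, with special fibre $Y$. Let $b$ be the rank of $M=\Hdr^2(\cY/\bZ_p)$, and let $\eta\in M$ be the class of a line bundle. Assume that
\begin{enumerate}
\item[(a)] $\Hdr^\bullet(\cY/\bZ_p)$ is torsion free and $\sum_{i+j=2}\dim\HH^j(Y,\Omega^i_Y)=b$;
\item[(b)] $\eta^d$ is a basis of $\Hdr^{2d}(\cY/\bZ_p)$, and the symmetric form on $M$ defined by $x\cdot y\cdot\eta^{d-2}=\langle x,y\rangle\,\eta^d$ is perfect;
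\item[(c)] $\HH^2(Y,\cO_Y)$ has dimension one.
\end{enumerate}
Let $t$ and $P$ be the trace and the characteristic polynomial of $F$ on $M$. Then $\Fabs^*$ acts on $\HH^2(Y,\cO_Y)$ as multiplication by $t$, and $P\ne(T-p)^b$.
\end{prop}

\begin{proof}
The endomorphism $\Fabs^*$ of the complex $\Omega_Y^\bullet$ vanishes in positive degrees. So it is the projection $\Omega^\bullet_Y\to\cO_Y$ followed by the morphism of complexes $\cO_Y\to\Omega_Y^\bullet$, $s\mapsto s^p$. By (A), we have $M/pM=\Hdr^2(Y/\bF_p)$, and the reduction of $F$ factors accordingly as
\[
M/pM\xrightarrow{\ \pi\ }\HH^2(Y,\cO_Y)\xrightarrow{\ \iota\ }M/pM .
\]
The composite in the other order, $\pi\iota$, is $\Fabs^*$ on the line $\HH^2(Y,\cO_Y)$. The first assertion follows, since $\Tr(\pi\iota)=\Tr(\iota\pi)=t\bmod p$.

By (B), the maps $\pi$ and $\iota$ are edge maps of the Hodge and conjugate spectral sequences
\[
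E_1^{ij}=\HH^j(Y,\Omega^i_Y)\qquad\text{and}\qquad
E_2^{ji}=\HH^j(Y,\cH^i(\Omega_Y^\bullet))\simeq\HH^j(Y,\Omega^i_Y),
\]
both of which converge to $\Hdr^{i+j}(Y/\bF_p)$. By (a), in each of them the dimensions of the terms of total degree $2$ already add up to $\dim\Hdr^2(Y/\bF_p)$. These terms therefore survive unchanged to $E_\infty$. Hence $\pi$ is surjective and $\iota$ is injective, and $F$ has rank one modulo $p$.

Finally, apply $F$ to the equation in (b). As $F\eta=p\eta$, we get $p^{d-2}\langle Fx,Fy\rangle=p^d\langle x,y\rangle$. Lemma \ref{lemm:parity} now gives the second assertion.
\end{proof}

\section{The method of Katz and Ogus}

The next lemma comes from \cite[Proposition 2.7]{Og} and is also used in \cite{BZ} and \cite{Dr}. We include its proof.

\begin{lemm}\label{lemm:KO}
Let $\ell\ne p$ be primes, let $\Lambda$ be a free $\bZ_\ell$-module of rank $b$ with $2b<\ell$, and let $g$ be an endomorphism of $\Lambda$ congruent to the identity modulo $\ell$. Assume that the characteristic polynomial $P$ of $pg$ lies in $\bZ[T]$ and that its complex roots have absolute value $p$. If $p$ divides the integer $t=\Tr(pg)$, then $P=(T-p)^b$.
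\end{lemm}

\begin{proof}
The integer $t/p=\Tr(g)$ lies in $[-b,b]$ and is congruent to $b$ modulo $\ell$. Since $\ell>2b$, it equals $b$. So the $b$ roots of $P$, each of absolute value $p$, have sum $bp$. They must all equal $p$.
\end{proof}

\section{Over a number field}

It remains to check that Proposition \ref{prop:local} applies at almost every place of degree one. This follows from classical Hodge theory by clearing denominators.

\begin{lemm}\label{lemm:spread}
Let $X$ and $\cX$ be as in Theorem \ref{theo:main}, with $\dim X=d=2m$ and $b_2(X)=b$. The following holds for all but finitely many places $v$ of degree one. The completion $\cO_v$ of $\cO_K$ at $v$ is $\bZ_p$ for an odd prime $p$, and $\cY=\cX\otimes\cO_v$ satisfies the hypotheses of Proposition \ref{prop:local}. Moreover, $\HH^2(\cX_v,\cO_{\cX_v})$ has a basis $\xi$ such that $\xi^m$ is a basis of $\HH^d(\cX_v,\cO_{\cX_v})$.
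\end{lemm}

\begin{proof}
Choose $R=\cO_K[1/N]$, with $N$ divisible by $2$ and by the discriminant of $K$, such that $\cX_R$ is smooth and projective over $R$. Let $\eta\in\Hdr^2(\cX_R/R)$ be the class of an ample line bundle. The following three statements hold over $K$, as one checks after extending scalars to $\bC$.
\begin{itemize}
\item We have $\sum_{i+j=2}\dim\HH^j(X,\Omega_X^i)=\dim\Hdr^2(X/K)=b$, by the Hodge decomposition.
\item The class $\eta^d$ is a basis of $\Hdr^{2d}(X/K)$, and the form on $\Hdr^2(X/K)$ defined by $x\cdot y\cdot\eta^{d-2}=\langle x,y\rangle\,\eta^d$ is nondegenerate. This follows from Poincar\'e duality and the hard Lefschetz theorem for $X(\bC)$.
\item The space $\HH^2(X,\cO_X)$ has a basis $\xi$, and $\xi^m$ is a basis of $\HH^d(X,\cO_X)$. Indeed, complex conjugation gives an antilinear ring isomorphism $\bigoplus_i\HH^0(X_\bC,\Omega^i)\simeq\bigoplus_i\HH^i(X_\bC,\cO)$. On the left, $\Omega$ is a basis in degree $2$, and the nowhere vanishing form $\Omega^{\wedge m}$ is a basis in degree $d$.
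\end{itemize}
Replace $N$ by a multiple so that the finitely generated $R$-modules $\HH^j(\cX_R,\Omega^i_{\cX_R/R})$ and $\Hdr^n(\cX_R/R)$, of which only finitely many are nonzero, are all free. Their formation then commutes with arbitrary base change. After passing to a further multiple, $\eta^d$, $\xi$ and $\xi^m$ are bases of the corresponding $R$-modules, and the determinant of $\langle\ ,\ \rangle$ is a unit of $R$. Every place of degree one that does not divide $N$ now has the required properties.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

We first prove the explicit statement.

\begin{proof}[Proof of Theorem \ref{theo:explicit}]
Let $v$ be a place of degree one that satisfies the conclusions of Lemma \ref{lemm:spread}, has residue characteristic $p\ne\ell$, and splits completely in $L$. Put $Y=\cX_v$, and let $t$ and $P$ be as in Proposition \ref{prop:local}.

By smooth and proper base change, $\Lambda$ is unramified at $v$, and $\Lambda\otimes\bQ_\ell\simeq\Het^2(Y\otimes\bar\bF_p,\bQ_\ell)(1)$ compatibly with Frobenius. Let $g\in\GL(\Lambda)$ be a geometric Frobenius at $v$. The Tate twist divides its eigenvalues by $p$. So by (C), the characteristic polynomial of $pg$ is $P$, it lies in $\bZ[T]$, and its roots have absolute value $p$. Since $v$ splits completely in $L$, the automorphism $g$ is the identity modulo $\ell$.

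By Proposition \ref{prop:local} we have $P\ne(T-p)^b$, so Lemma \ref{lemm:KO} shows that $p$ does not divide $t$. The same proposition gives $\Fabs^*\xi=t\xi$. As $\Fabs^*$ respects cup products,
\[
\Fabs^*(\xi^m)=t^m\xi^m\ne0 .
\]
(This last step is the counterpart of Druel's computation of the Cartier operator on $\Omega^{\wedge m}$.) Thus Frobenius is bijective on the line $\HH^d(Y,\cO_Y)$, and the Hasse--Witt invariant of $Y$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The extension $L/K$ of Theorem \ref{theo:explicit} is finite and Galois. By \S\ref{ss:density}, the places provided by that theorem form a set $\Sigma$ of density $1/[L:K]>0$.

Now replace $K$ by $L$. The Galois action on $\Lambda/\ell\Lambda$ becomes trivial, so the splitting condition is automatic. Theorem \ref{theo:explicit} then applies to all but finitely many places of degree one, and these have density $1$.
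\end{proof}

\end{document}
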